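\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amssymb,dsfont}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\vt}{\mathbin{\bar\otimes}}
\newcommand{\I}{\mathds{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ph}{\varphi}
\newcommand{\hh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\scp}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LG}{L^2(\GG)}
\newcommand{\LH}{L^2(\HH)}
\newcommand{\LQ}{L^2(\mathsf{Q})}
\newcommand{\Cu}{\mathrm{C}_0^{\mathrm{u}}}
\newcommand{\uu}{\mathrm{u}}
\newcommand{\sA}{\mathsf{A}}
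\newcommand{\sC}{\mathsf{C}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\gN}{\mathfrak{N}}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\IndR}{Ind_R}
\DeclareMathOperator{\IndK}{Ind_K}
\DeclareMathOperator{\IndV}{Ind_V}

\begin{document}

\title{Induction from arbitrary closed quantum subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the induced representations of Kustermans and of Vaes are unitarily equivalent for every closed quantum subgroup of every locally compact quantum group. We also construct a generalized conditional expectation between the convolution algebras, show that it is completely positive with respect to the universal $\mathrm{C}^*$-algebra of the subgroup, and prove that Rieffel's method applied to it gives the same induced representations. No openness, regularity or amenability is assumed.
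\end{abstract}

\maketitle

\section{Introduction}

There are two classical descriptions of the representation of a locally compact group $G$ induced from a closed subgroup $H$. Mackey's uses equivariant functions on $G$ which are square integrable over $G/H$. Rieffel's (\cite{Rieffel}) uses the restriction map $\mathrm{C}_c(G)\to\mathrm{C}_c(H)$, corrected by modular functions, as a generalized conditional expectation. Its positivity with respect to the full $\mathrm{C}^*$-algebra of $H$ is proved with the help of a Bruhat section.

For a closed quantum subgroup $\HH$ of a locally compact quantum group $\GG$ there are also two general constructions. That of Kustermans (\cite{Kus}) follows Mackey and is based on the canonical implementation of the action of $\GG$ on $\GG/\HH$. That of Vaes (\cite{Vind}) is based on correspondences between the dual von Neumann algebras and applies also to representations on Hilbert modules. In \cite[Section 11]{Vind} Vaes states without proof that the two are equivalent, and singles out induction of the trivial representation as the key case.

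Kalantar, Kasprzak, Skalski and So{\l}tan proved this equivalence in \cite{KKSS} for \emph{open} quantum subgroups. They showed that in this case there is a conditional expectation $\Cu(\hh\GG)\to\Cu(\hh\HH)$, and identified both constructions with the associated Rieffel induction. Later Rivet (\cite{Rivet}) built a Rieffel module for \emph{bornological} quantum groups and \emph{amenable} closed quantum subgroups, and compared it with the construction of Vaes. Amenability enters his work because, in the absence of Bruhat sections, positivity is obtained only in the reduced $\mathrm{C}^*$-algebra; he expects this assumption to be unnecessary.

In this paper we extend the main result of \cite{KKSS} to all closed quantum subgroups, in the sense of Vaes, of all locally compact quantum groups. We construct a $*$-subalgebra of $L^1_\sharp(\GG)$, dense in $\Cu(\hh\GG)$, on which the quantum version $E$ of Rieffel's restriction map is defined, takes values in $L^1_\sharp(\HH)$ and is completely positive with respect to $\Cu(\hh\HH)$ (Theorem \ref{thm:E}). We then show that the constructions of Kustermans and Vaes agree (Theorem \ref{thm:KV}), and that Rieffel induction along $E$ agrees with that of Vaes, also for representations on Hilbert modules (Theorem \ref{thm:RV}). For open $\HH$ the map $E$ is a restriction of the expectation of \cite{KKSS}.

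The arguments of \cite{KKSS} depend on the support projection of $\HH$, and those of \cite{Rivet} on an algebra of compactly supported functions. Neither exists in general. We use instead the operator valued weight $T\colon L^\infty(\GG)\to L^\infty(\GG/\HH)$ of integration along $\HH$, which is semifinite by a theorem of De Commer (\cite{DC}). It was used in \cite{Kus} to produce vectors of the induced space, and in \cite{BCV} to study invariant weights on $\GG/\HH$. Our substitute for a compactly supported function is a vector of $\LG$ which is divisible, both on the left and on the right, by elements square integrable for $T$.

The paper is organized as follows. Section \ref{sec:prel} collects the background and recalls the two constructions. In Section \ref{sec:impl} we show that canonical implementations are compatible with equivariant operator valued weights. In Section \ref{sec:reg} we use this to describe the representation induced from the regular one. Section \ref{sec:E} is devoted to the map $E$, and Section \ref{sec:equiv} contains the two equivalence theorems.

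Scalar products are linear in the second variable and $\omega_{\xi,\eta}=\scp{\xi}{\cdot\,\eta}$. A vector $\xi$ is also regarded as an operator defined on $\CC$, with adjoint $\xi^*$. We write $\odot$ and $\vt$ for algebraic and $\sigma$-weak tensor products, and $\Sigma$ for the flip of Hilbert spaces. Leg numbering is used also for operators between different Hilbert spaces. A set is \emph{total} if its span is dense.

\section{Preliminaries}\label{sec:prel}

Here we fix the notation and state the results on which the proofs rely.

\subsection{Weights and operator valued weights}\label{ssec:ovw}

The GNS spaces of all n.s.f.\ (normal semifinite faithful) weights $\theta$ on a von Neumann algebra $\sA$ are identified with its standard form $L^2(\sA)$, whose conjugation is $J_\sA$. For $x,y\in\gN_\theta$ and $a\in\Dom(\sigma^\theta_{-i/2})$ we have
\begin{equation}\label{eq:tomita}
\Lambda_\theta(xa^*)=J_\sA\sigma^\theta_{-i/2}(a)J_\sA\Lambda_\theta(x),\qquad xJ_\sA\Lambda_\theta(y)=J_\sA yJ_\sA\Lambda_\theta(x).
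\end{equation}
By \emph{regularization} along a one-parameter group we mean averaging against a Gaussian probability density.

Let $T$ be an n.s.f.\ operator valued weight from $\sA$ to a subalgebra $\sC$ (\cite{Haa}), let $\theta$ be an n.s.f.\ weight on $\sC$, and put $\vartheta=\theta\circ T$. Then $\sigma^\vartheta$ restricts to $\sigma^\theta$. For $a$ in $\gN_T=\{a\mid T(a^*a)\text{ is bounded}\}$ the formula $\Lambda_T(a)\Lambda_\theta(q)=\Lambda_\vartheta(aq)$ defines a bounded operator $L^2(\sC)\to L^2(\sA)$. The ranges of these operators are total, and for $x\in\sA$, $q\in\sC$
\begin{equation}\label{eq:LT}
\Lambda_T(a)^*\Lambda_T(b)=T(a^*b),\quad \Lambda_T(xa)=x\Lambda_T(a),\quad \Lambda_T(a)J_\sC qJ_\sC=J_\sA qJ_\sA\Lambda_T(a)
\end{equation}
(see \cite[Section 10]{EN}).

We will meet several linear maps $f$, defined on $\sigma$-weakly closed spaces of operators, with $f(x)^*f(y)=\pi(x^*y)$ for a normal representation $\pi$. Such a map is normal and completely contractive. Hence $\id\ot f$ and $f\ot\id$ are well defined and can be computed on slices.

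\subsection{Locally compact quantum groups}

We use the conventions of \cite{KV1,KV2}, as do \cite{Vind,KKSS}. Put $\sM=L^\infty(\GG)$ and $\hh\sM=L^\infty(\hh\GG)$. The left Haar weight $\ph$ has GNS map $\Lambda$, conjugation $J$ and modular group $\sigma$. The right Haar weight, modular element and scaling constant are $\psi,\delta,\nu$. The antipode is $S=R\tau_{-i/2}$, where $R(x)=\hh Jx^*\hh J$, and $P^{it}$ is the standard implementation of $\tau_t$. We have $\ph\tau_t=\nu^{-t}\ph$, $\sigma^\psi_t=\Ad(\delta^{it})\sigma_t$ and
\begin{equation}\label{eq:comm}
\Delta\tau_t=(\tau_t\ot\tau_t)\Delta,\qquad\Delta\sigma_t=(\tau_t\ot\sigma_t)\Delta,\qquad\Delta\sigma^\psi_t=(\sigma^\psi_t\ot\tau_{-t})\Delta .
\end{equation}
Only scalars satisfy $\Delta(x)=\I\ot x$, and $\sM'\cup\hh\sM'$ generates $\B(\LG)$.

The regular representations $W\in\sM\vt\hh\sM$ and $V^\GG\in\hh\sM'\vt\sM$ are given by
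\[
(\omega\ot\id)(W^*)\Lambda(x)=\Lambda\bigl((\omega\ot\id)\Delta(x)\bigr),\qquad(\id\ot\omega)(V^\GG)\Lambda_\psi(x)=\Lambda_\psi\bigl((\id\ot\omega)\Delta(x)\bigr).
\]
They satisfy $\Delta(x)=W^*(\I\ot x)W=V^\GG(x\ot\I)V^{\GG*}$ and
\begin{equation}\label{eq:JW}
(\hh J\ot J)W(\hh J\ot J)=W^*,\qquad \Sigma V^\GG\Sigma=(\I\ot\hh JJ)W(\I\ot J\hh J).
\end{equation}
We put $\hh V=(J\ot J)W(J\ot J)\in\sM'\vt\hh\sM$ and $\lambda(\omega)=(\omega\ot\id)W$, and write $\lambda^\uu\colon L^1(\GG)\to\Cu(\hh\GG)$ for the universal version of $\lambda$. The $*$-algebra $L^1_\sharp(\GG)$ consists of those $\omega$ for which $\lambda(\omega)^*=\lambda(\omega^\sharp)$ for some $\omega^\sharp\in L^1(\GG)$. It contains all functionals entire for $\tau$. The definition of the dual GNS map, \eqref{eq:tomita} and biduality give
\begin{equation}\label{eq:dualGNS}
\hh\Lambda\bigl(\lambda(\omega_{J\Lambda(b),\eta})\bigr)=Jb^*J\eta,\qquad\Lambda\bigl((\id\ot\omega_{\hh J\hh\Lambda(y),\eta})(W^*)\bigr)=\hh Jy^*\hh J\eta
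\end{equation}
for $b\in\gN_\ph$, $y\in\gN_{\hh\ph}$ and $\eta\in\LG$.

A \emph{representation} of $\GG$ on a Hilbert module $\cE$ is a unitary $U\in\cL(\mathrm{C}_0(\GG)\ot\cE)$ with $(\Delta\ot\id)U=U_{13}U_{23}$. Representations correspond to nondegenerate $*$-homomorphisms $\Cu(\hh\GG)\to\cL(\cE)$ via $\lambda^\uu(\omega)\mapsto(\omega\ot\id)U$. On a Hilbert space the coefficients $U_{k,l}=(\id\ot\omega_{k,l})U$ satisfy $S(U_{l,k})=(U_{k,l})^*$, that is,
\begin{equation}\label{eq:antipode}
\tau_{-i/2}(U_{l,k})=\hh JU_{k,l}\hh J .
\end{equation}

\subsection{Actions and their canonical implementations}\label{ssec:act}

Let $\beta\colon\sA\to\sM\vt\sA$ be a left action and $\theta$ an n.s.f.\ weight on $\sA$. We need the following results of \cite{Vimp}.
\begin{itemize}
\item[(A1)] (Theorems 2.6 and 2.7.) The crossed product $\GG\ltimes\sA$ consists of those $z\in\B(\LG)\vt\sA$ for which $(\id\ot\beta)z=V^\GG_{12}z_{13}V^{\GG*}_{12}$. The algebra $\beta(\sA)$ consists of those $z\in\sM\vt\sA$ for which $(\id\ot\beta)z=(\Delta\ot\id)z$.
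\item[(A2)] (Section 3.) Let $\hh T=(\id\ot\hh\ph)(\hh V(\,\cdot\ot\I)\hh V^*)$, an n.s.f.\ operator valued weight from $\B(\LG)$ to $\sM$. The dual weight $\wt\theta=\theta\circ\beta^{-1}\circ(\hh T\ot\id)$ on $\GG\ltimes\sA$ has GNS space $\LG\ot L^2(\sA)$, with $\Lambda_{\wt\theta}((y\ot\I)\beta(a))=\hh\Lambda(y)\ot\Lambda_\theta(a)$. Moreover $\sigma^{\wt\theta}_t\beta=\beta\sigma^\theta_t$.
\item[(A3)] (Sections 3 and 4.) Let $\wt J$ be the conjugation of $\wt\theta$. The \emph{canonical implementation} $\Upsilon_\sA=(\hh J\ot J_\sA)\wt J$ is a representation of $\GG$, does not depend on $\theta$, and satisfies $\beta(a)=\Upsilon_\sA^*(\I\ot a)\Upsilon_\sA$.
\end{itemize}
By (A3), conjugation by $\hh J\ot J_\sA$ takes $\Upsilon_\sA$ to $\Upsilon_\sA^*$, and
\begin{equation}\label{eq:right}
\wt J\beta(a)\wt J=\I\ot J_\sA aJ_\sA,\qquad\wt J(y\ot\I)\wt J=\Upsilon_\sA^*(\hh Jy\hh J\ot\I)\Upsilon_\sA,\qquad y\in\hh\sM.
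\end{equation}
A right action $\gamma$ is a left action of the opposite quantum group. We write its canonical implementation as a unitary $V_\gamma$ with $\gamma(a)=V_\gamma(a\ot\I)V_\gamma^*$.
\begin{itemize}
\item[(A4)] (Propositions 2.4, 2.5 and 4.3.) Suppose that $(\id\ot\ph)\gamma$ is semifinite, and let $\vartheta$ be its composition with an n.s.f.\ weight on the fixed point algebra. Then for $x\in\gN_\vartheta$, $\xi\in\LG$ and $\eta\in\Dom(\delta^{-1/2})$
\[
(\id\ot\omega_{\xi,\eta})(V_\gamma)\Lambda_\vartheta(x)=\Lambda_\vartheta\bigl((\id\ot\omega_{\xi,\delta^{-1/2}\eta})\gamma(x)\bigr).
\]
\end{itemize}

\subsection{Closed quantum subgroups}

Throughout, $\HH$ is a closed quantum subgroup of $\GG$ in the sense of Vaes (\cite{Vind,DKSS}). Objects related to it carry the index $\HH$, and $\sN=L^\infty(\HH)$. Thus we are given an injective normal unital $*$-homomorphism $\hh\pi\colon\hh\sN\to\hh\sM$ intertwining the coproducts. It also intertwines the scaling groups and the unitary antipodes, so that $\hh\pi(J_\HH yJ_\HH)=J\hh\pi(y)J$. Define $\hh\pi'\colon\hh\sN'\to\hh\sM'$ by $\hh\pi'(\hh J_\HH y\hh J_\HH)=\hh J\hh\pi(y)\hh J$. Since $J$ and $\hh J$ commute up to a scalar, we also have $\hh\pi'(J_\HH zJ_\HH)=J\hh\pi'(z)J$. Put
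\[
Z=(\id\ot\hh\pi)W^\HH,\qquad V=(\hh\pi'\ot\id)V^\HH,\qquad\hh Z=(\id\ot\hh\pi)\hh V^\HH=(J_\HH\ot J)Z(J_\HH\ot J).
\]
The right action of $\HH$ on $\sM$ is $\alpha(x)=V(x\ot\I)V^*$. It satisfies
\begin{equation}\label{eq:alpha}
(\Delta\ot\id)\alpha=(\id\ot\alpha)\Delta,\qquad(\alpha\ot\id)W=W_{13}Z_{23},\qquad(\id\ot\alpha)V^\GG=V^\GG_{12}V_{13}.
\end{equation}
Its fixed point algebra $\sQ=L^\infty(\GG/\HH)$ commutes with $\hh\pi'(\hh\sN')$. The coproduct restricts to an action of $\GG$ on $\sQ$, whose canonical implementation we denote by $\Upsilon$. The operator valued weight
\[
T=(\id\ot\ph_\HH)\alpha
\]
from $\sM$ to $\sQ$ is semifinite (\cite[Proposition 3.12]{DC}, see also \cite[Theorem 5.2]{KKhS}). We fix an n.s.f.\ weight $\theta$ on $\sQ$ and put $\vartheta=\theta\circ T$.

Finally we need two spaces of operators from $\LH$ to $\LG$:
\[
\cI=\{v\mid vz=\hh\pi'(z)v\text{ for }z\in\hh\sN'\},\qquad\cT=\{m\mid my=\hh\pi(y)m\text{ for }y\in\hh\sN\}.
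\]
Both $\hh\pi'$ and $\hh\pi$ are faithful and normal. So each of these spaces contains a family of partial isometries whose final projections sum to $\I$, and $\cT^*\LG$ is total in $\LH$. Note that $Z(\I\ot m)=(\I\ot m)W^\HH$ for $m\in\cT$.

\subsection{Induction in the sense of Kustermans}

Let $U$ be a representation of $\HH$ on a Hilbert space $\sK$, and let $\cP$ be the space of all $X\in\sM\vt\B(\sK)$ with
\begin{equation}\label{eq:P}
(\alpha\ot\id)X=U_{23}^*X_{13}.
\end{equation}
The Hilbert space $\IndK(\sK)$ is densely spanned by the ranges of operators $X_*\colon\LQ\ot\sK\to\IndK(\sK)$, $X\in\cP$, subject to $(X_*)^*X'_*=X^*X'\in\sQ\vt\B(\sK)$. The induced representation is defined by
\begin{equation}\label{eq:IndK}
\IndK(U)^*(\I\ot X_*)=\bigl((\Delta\ot\id)X\bigr)_*\Upsilon^*,
\end{equation}
where the map $X\mapsto X_*$ is amplified to the first leg. The algebra $\sQ$ acts by $\rho(q)X_*=((q\ot\I)X)_*$. See \cite{Kus} and \cite[Section 2.4]{KKSS}.

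We mostly work with the space $\cP_U$ of \emph{columns} $X\in\sM\vt\B(\CC,\sK)$ satisfying \eqref{eq:P}. These are exactly the operators $X(\I\ot k)$ with $X\in\cP$, $k\in\sK$. We put $(X(\I\ot k))_*=X_*(\I\ot k)\colon\LQ\to\IndK(\sK)$. All the formulas above remain valid for columns.

\subsection{Induction in the sense of Vaes}\label{ssec:vaes}

Let $U$ be a representation of $\HH$ on a Hilbert $B$-module $\cE$. Define $\pi_l\colon\hh\sN\to\cL(\LG\ot\cE)$ by $(\id\ot\pi_l)W^\HH=Z_{12}U_{13}$. Vaes defines $\IndV(\cE)$ and $\IndV(U)$ through an isomorphism of bicovariant correspondences
\[
\cI\ot_{\pi_l}\bigl(\LG\ot\cE\bigr)\cong\LG\ot\IndV(\cE)
\]
(\cite[Section 4]{Vind}, \cite[Section 2.5]{KKSS}). For $v\in\cI$ let $\iota_v\colon\LG\ot\cE\to\LG\ot\IndV(\cE)$ be the map $\zeta\mapsto v\ot_{\pi_l}\zeta$. When $\cE$ is a Hilbert space the definition amounts to the following conditions, with $\wt U=\IndV(U)$:
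\begin{itemize}
\item[(V1)] $\iota_v^*\iota_{v'}=\pi_l(v^*v')$, and the ranges of the $\iota_v$ are total;
\item[(V2)] $(y\ot\I)\iota_v=\iota_v(y\ot\I)$ for $y\in\hh\sM'$;
\item[(V3)] $\hh V_{13}(\iota_v\ot\I)=(\iota\ot\id)\bigl(\hh V(v\ot\I)\hh Z^*\bigr)\hh V_{13}$, where $\hh V(v\ot\I)\hh Z^*\in\cI\vt\hh\sM$;
\item[(V4)] $W_{12}\wt U_{13}(\I\ot\iota_v)=(\id\ot\iota)\bigl(W(\I\ot v)\bigr)$, and $(\I\ot\rho(q))\iota_v=\iota_{qv}$ for $q\in\sQ$.
\end{itemize}
Here $\rho$ is Vaes's representation of $\sQ$. Conditions (V2) and (V3) prescribe the actions of $\hh\sM'$ and $\sM'$, which together generate $\B(\LG)$. Hence (V1)--(V4) determine the induced space, $\wt U$ and $\rho$ up to a unique unitary.

For general $\cE$, represent $B$ faithfully and nondegenerately on a Hilbert space $\sK_0$ and put $\sK=\cE\ot_B\sK_0$. Then $\IndV(\cE)\ot_B\sK_0=\IndV(\sK)$, compatibly with the representations and the maps $\iota_v$ (\cite[Proposition 4.7]{Vind}).

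\section{Canonical implementations and operator valued weights}\label{sec:impl}

In this section we compare the canonical implementation of an action with that of its restriction to an invariant subalgebra. For $\sC=\CC$ the result is the familiar formula for the implementation given by an invariant weight (cf.~\cite[Proposition 4.3]{Vimp} and \cite[Section 3]{KKSS}). Within the proposition and its proof, $T,\theta,\vartheta$ have the general meaning of Subsection \ref{ssec:ovw}.

\begin{proposition}\label{prop:impl}
Let $\beta$ be a left action of $\GG$ on $\sA$, let $\sC\subset\sA$ be an invariant von Neumann subalgebra, and let $T$ be an n.s.f.\ operator valued weight from $\sA$ to $\sC$ such that
\begin{equation}\label{eq:equivT}
(\id\ot\id\ot T)(\id\ot\beta)=(\id\ot\beta)(\id\ot T)\quad\text{on }\bigl(\B(\LG)\vt\sA\bigr)^+ .
\end{equation}
Then for $a\in\gN_T$ and $\omega\in L^1(\GG)$ we have $(\omega\ot\id)\beta(a)\in\gN_T$ and
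\[
\Lambda_T\bigl((\omega\ot\id)\beta(a)\bigr)=(\omega\ot\id)\bigl(\Upsilon_\sA^*(\I\ot\Lambda_T(a))\Upsilon_\sC\bigr).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:equivT}, $(\id\ot T)\beta(a^*a)=\beta(T(a^*a))$ is bounded. Hence the slices of $\beta(a)$ lie in $\gN_T$, and there is $\Omega_a\in\sM\vt\B(L^2(\sC),L^2(\sA))$ with
\[
(\omega\ot\id)\Omega_a=\Lambda_T\bigl((\omega\ot\id)\beta(a)\bigr),\qquad\Omega_a^*\Omega_b=\beta(T(a^*b)).
\]

Let $\wt T$ be the restriction of $\id\ot T$ to $\GG\ltimes\sA$. By \eqref{eq:equivT} its values satisfy the first relation in (A1), and so do their spectral projections. Thus $\wt T$ is an operator valued weight to $\GG\ltimes\sC$. It is semifinite, since $\beta(\gN_T)\subset\gN_{\wt T}$. Both $(\hh T\ot\id)(\id\ot T)$ and $(\id\ot T)(\hh T\ot\id)$ equal the tensor product $\hh T\ot T$ of operator valued weights. Therefore
\[
\wt\theta\circ\wt T=\theta\beta^{-1}(\id\ot T)(\hh T\ot\id)=\theta T\beta^{-1}(\hh T\ot\id)=\wt\vartheta .
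\]

We claim that $\Lambda_{\wt T}(\beta(a))=\Omega_a$. Take $y\in\gN_{\hh\ph}$, $q\in\gN_\theta$ and $e$ in the Tomita algebra of $\vartheta$, and put $e'=J_\sA\sigma^\vartheta_{i/2}(e)^*J_\sA$. By \eqref{eq:tomita}, (A2) and \eqref{eq:right},
\begin{align*}
(\I\ot e')\Lambda_{\wt T}(\beta(a))\bigl(\hh\Lambda(y)\ot\Lambda_\theta(q)\bigr)&=\Lambda_{\wt\vartheta}\bigl(\beta(a)(y\ot\I)\beta(qe)\bigr)=\beta(a)\bigl(\hh\Lambda(y)\ot\Lambda_\vartheta(qe)\bigr)\\
&=(\I\ot e')\Omega_a\bigl(\hh\Lambda(y)\ot\Lambda_\theta(q)\bigr).
\end{align*}
The last equality holds because $b\Lambda_\vartheta(qe)=e'\Lambda_T(b)\Lambda_\theta(q)$ for every slice $b$ of $\beta(a)$. The operators $e'$ have no common kernel, so the claim follows.

By \eqref{eq:LT} for $\wt T$, the operator $\Omega_a$ intertwines the right actions of $\hh\sM\ot\I\subset\GG\ltimes\sC$. In view of \eqref{eq:right} this says that $\Upsilon_\sA\Omega_a\Upsilon_\sC^*$ commutes with $\hh\sM'\ot\I$. It also commutes with $\sM'\ot\I$, so it has the form $\I\ot s_a$. As $s_a^*s_b=T(a^*b)$, there is an isometry $s$ on $L^2(\sA)$ with
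\[
\Omega_a=\Upsilon_\sA^*\bigl(\I\ot s\Lambda_T(a)\bigr)\Upsilon_\sC,\qquad a\in\gN_T .
\]

It remains to show that $s=\I$. The last formula gives $(\Delta\ot\id)\Omega_a=(\Upsilon_\sA^*)_{23}(\Omega_a)_{13}(\Upsilon_\sC)_{23}$. Slice the first leg with $\omega$ and use the action equation. This yields $\Omega_b=\Upsilon_\sA^*(\I\ot\Lambda_T(b))\Upsilon_\sC$ for $b=(\omega\ot\id)\beta(a)$, so $s\Lambda_T(b)=\Lambda_T(b)$. Hence $(\I\ot(s-\I))\Omega_a=0$ for all $a$, that is,
\[
(\I\ot(s-\I))\Upsilon_\sA^*(\I\ot s)=0 .
\]
The identity is a weak limit of slices of the representation $\Upsilon_\sA$, so $s^2=s$. An idempotent isometry is the identity.
\end{proof}

The first assertion below is a special case of Krajczok's theorem that canonical implementations respect morphisms (\cite{Kra}). We include the short direct proof.

\begin{corollary}\label{cor:impl}
The canonical implementation of $\alpha$ is $V$. Moreover, for $T=(\id\ot\ph_\HH)\alpha$, $c\in\gN_T$ and $\omega\in L^1(\GG)$,
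\begin{equation}\label{eq:WT}
\Lambda_T\bigl((\omega\ot\id)\Delta(c)\bigr)=(\omega\ot\id)\bigl(W^*(\I\ot\Lambda_T(c))\Upsilon\bigr).
\end{equation}
\end{corollary}

\begin{proof}
By \cite[Proposition 3.1]{KV2}, invariance of the Haar weights holds in the amplified form \eqref{eq:equivT}, with any von Neumann algebra in the first leg. Proposition \ref{prop:impl} for $\ph$ and $\sC=\CC$ thus shows that $\Upsilon_\sM=W$. By \eqref{eq:alpha} the operator valued weight $T$ satisfies \eqref{eq:equivT} with $\beta=\Delta$, and \eqref{eq:WT} follows.

Now apply $\alpha$ to the last leg of the identity $(\id\ot\psi\ot\id)(\id\ot\Delta)z=(\id\ot\psi)(z)\ot\I$. Using \eqref{eq:alpha} and amplified right invariance once more, we get the same identity with $\alpha$ in place of $\Delta$. The right-handed version of Proposition \ref{prop:impl} then gives $(\id\ot\mu)(V_\alpha)\Lambda_\psi(x)=\Lambda_\psi((\id\ot\mu)\alpha(x))$ for $\mu\in L^1(\HH)$. Applying slices of $V^\GG$ to both sides we obtain $V^\GG_{12}(V_\alpha)_{13}=(\id\ot\alpha)V^\GG=V^\GG_{12}V_{13}$.
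\end{proof}

\section{Induction of the regular representation}\label{sec:reg}

In this section we first show that $\cP_U$ is always large. This is a form of the Galois property of $\alpha$ proved in \cite{DC}. We then identify $\IndK(\LH)$ with $\LG$, keeping track of all the module structures.

Write $\cY=\cP_{W^\HH}$ and $u=J_\HH\hh J_\HH$. For a representation $U$ of $\HH$ put $U'=(u\ot\I)U(u^*\ot\I)$.

\begin{lemma}\label{lem:full}
Let $U$ be a representation of $\HH$ on a Hilbert module $\cE$. The ranges of the operators
\begin{equation}\label{eq:X}
(\I\ot\xi^*\ot\I)W_{12}m_2U'^*_{23}Y_{12},\qquad\xi\in\LG,\ m\in\cT,\ Y\in\cY,
\end{equation}
are total in $\LG\ot\cE$. If $\cE=\sK$ is a Hilbert space, these operators belong to $\cP$. In that case there is a normal representation $\pi_U$ of $\hh\sN'$ on $\LG\ot\sK$ with
\begin{equation}\label{eq:piU}
\pi_U(z)X=X\hh\pi'(z),\qquad\pi_U(z)(v\ot\I)U^*=(v\ot\I)U^*(z\ot\I)
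\end{equation}
for all $X\in\cP_U$ and $v\in\cI$.
\end{lemma}

\begin{proof}
By \eqref{eq:alpha}, $\cY$ contains $(\I\ot n^*)W^*(\I\ot\eta)$ for all $n\in\cT$ and $\eta\in\LG$. So the ranges of elements of $\cY$ are total in $\LG\ot\LH$. Since $U'$ and $W$ are unitary and $\cT\LH$ is total, the first claim follows.

By \eqref{eq:JW} the relation $V^\HH_{21}U_{23}V^{\HH*}_{21}=U_{23}U_{13}$ can be rewritten as $W^\HH_{12}U'^*_{23}W^{\HH*}_{12}=U_{13}^*U'^*_{23}$. Apply $\alpha$ to the first leg of $W_{12}m_2U'^*_{23}Y_{12}$ and label the new leg by $0$. The result is
\[
W_{12}Z_{02}m_2U'^*_{23}W^{\HH*}_{02}Y_{12}=U_{03}^*W_{12}m_2U'^*_{23}Y_{12},
\]
which proves the second claim.

For $X,X'\in\cP_U$ the element $X^*X'\in\sQ$ commutes with $\hh\pi'(\hh\sN')$. Hence the first formula in \eqref{eq:piU} defines a normal representation. Next,
\[
V_{12}X_{13}^*v_1U_{13}^*=X_{13}^*U_{23}v_1V^\HH_{12}U_{13}^*=X_{13}^*v_1U_{13}^*V^\HH_{12}.
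\]
So $X^*(v\ot\I)U^*$ intertwines $z\ot\I$ with $\hh\pi'(z)$. As $X\in\cP_U$ is arbitrary, the second formula follows.
\end{proof}

The space $\cP_U$ is $\sigma$-weakly closed and stable under $(X,X',X'')\mapsto XX'^*X''$. Polar decomposition, Zorn's lemma and Lemma \ref{lem:full} therefore give partial isometries $X_j\in\cP_U$ with
\begin{equation}\label{eq:frame}
\sum_jX_jX_j^*=\I,\qquad\text{and hence}\qquad\sum_j(X_j)_*((X_j)_*)^*=\I .
\end{equation}

An element $c\in\sM$ lies in $\gN_T$ if and only if there is $\Gamma(c)\in\sM\vt\B(\CC,\LH)$ such that $(\omega\ot\id)\Gamma(c)=\Lambda_\HH((\omega\ot\id)\alpha(c))$ for all $\omega\in L^1(\GG)$. In that case $\Gamma(c)^*\Gamma(c')=T(c^*c')$ and $\Gamma(xc)=\alpha(x)\Gamma(c)$. The action equation and the definition of $W^\HH$ show that $\Gamma(c)\in\cY$.

Conversely, take $Y\in\cY$, $y\in\gN_{\hh\ph_\HH}$, and put $k=\hh J_\HH\hh\Lambda_\HH(y)$ and $c=(\I\ot k^*)Y$. Then $(\omega\ot\id)\alpha(c)=(\id\ot\omega_{k,(\omega\ot\id)Y})(W^{\HH*})$, so by \eqref{eq:dualGNS}
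\begin{equation}\label{eq:slice}
(\I\ot k^*)Y\in\gN_T,\qquad\Gamma\bigl((\I\ot k^*)Y\bigr)=(\I\ot\hh J_\HH y^*\hh J_\HH)Y .
\end{equation}
In particular $\Gamma(\gN_T)$ is $\sigma$-weakly dense in $\cY$.

\begin{proposition}\label{prop:reg}
There is a unitary $\IndK(\LH)\to\LG$ whose composition $\ell(Y)$ with $Y_*$ satisfies $\ell(\Gamma(c))=\Lambda_T(c)$. For $Y\in\cY$, $x\in\sM$, $q\in\sQ$ and $z\in\hh\sN'$ we have
\begin{enumerate}
\item $\ell(\alpha(x)Y)=x\ell(Y)$ and $\ell(Y)J_\sQ qJ_\sQ=JqJ\ell(Y)$;
\item $W^*(\I\ot\ell(Y))=(\id\ot\ell)\bigl((\Delta\ot\id)Y\bigr)\Upsilon^*$;
\item $\ell((\I\ot z)Y)=\hh\pi'(z)\ell(Y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The assignment $\Gamma(c)_*w\mapsto\Lambda_T(c)w$ preserves scalar products and matches two total sets, so it extends to a unitary. The space $\cY$ is stable under left multiplication by $\alpha(\sM)$ and $\I\ot\hh\sN'$. By normality it suffices to prove (1)--(3) for $Y=\Gamma(c)$. Then (1) is \eqref{eq:LT} and (2) is \eqref{eq:WT}.

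For (3) we may take $z=(\id\ot\omega_{\xi,\eta})V^\HH$ with $\eta\in\Dom(\delta_\HH^{-1/2})$. Put $c'=(\id\ot\omega_{\xi,\delta_\HH^{-1/2}\eta})\alpha(c)$. By Corollary \ref{cor:impl}, the right actions $\Delta_\HH$ and $\alpha$ have canonical implementations $V^\HH$ and $V$. Statement (A4) for $\Delta_\HH$ and $\ph_\HH$ gives $c'\in\gN_T$ and $\Gamma(c')=(\I\ot z)\Gamma(c)$. Statement (A4) for $\alpha$ and $\vartheta$ gives $\Lambda_\vartheta(c'q)=\hh\pi'(z)\Lambda_\vartheta(cq)$ for $q\in\gN_\theta$, that is, $\Lambda_T(c')=\hh\pi'(z)\Lambda_T(c)$.
\end{proof}

From now on we identify $\IndK(\LH)$ with $\LG$.

\section{The generalized conditional expectation}\label{sec:E}

In this section we set up Rieffel's construction for $\HH\subset\GG$. The formula for the restriction map is easy to write down. The work lies in finding a dense domain on which it is defined and positive.

We call $f\in(\hh\sM')_*$ the \emph{symbol} of $x\in\hh\sM$ if
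\[
f(\hh Ja^*b\hh J)=\scp{\hh J\hh\Lambda(a)}{x\hh J\hh\Lambda(b)},\qquad a,b\in\gN_{\hh\ph}.
\]
This is the usual symmetric correspondence between a von Neumann algebra and its predual (\cite{Terp}). Each of $x$ and $f$ determines the other. By \eqref{eq:tomita}, the symbol of $x_1^*x_2$ with $x_1,x_2\in\gN_{\hh\ph}$ is $\omega_{\hh\Lambda(x_1),\hh\Lambda(x_2)}$.

\begin{definition}\label{def:E}
For $\omega\in L^1(\GG)$ and $\mu\in L^1(\HH)$ we write $E(\omega)=\mu$ if $\lambda(\omega)$ has a symbol $f$ and $f\circ\hh\pi'$ is the symbol of $\lambda_\HH(\mu)$.
\end{definition}

Thus $E$ is a partially defined linear map. It is an unbounded relative of the generalized conditional expectation of Accardi and Cecchini (\cite{AC}). For classical groups with modular functions $\mathrm{m}_G$ and $\mathrm{m}_H$, the symbol of $\lambda(f)$, evaluated on right translations, is $\mathrm{m}_G^{1/2}f$. Hence $E(f)=(\mathrm{m}_G/\mathrm{m}_H)^{1/2}f|_H$, as in \cite{Rieffel}.

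\subsection{Integration along cosets}

Put $\kappa^\HH_t=\tau^\HH_t\sigma^\HH_{-t}$. By \eqref{eq:comm} we have $\Delta_\HH\kappa^\HH_t=(\id\ot\kappa^\HH_t)\Delta_\HH$. By (A1), $\id\ot\kappa_t^\HH$ therefore preserves $\alpha(\sM)$, and
\[
\alpha\kappa_t=(\id\ot\kappa^\HH_t)\alpha
\]
defines a one-parameter automorphism group $\kappa$ of $\sM$. It fixes $\sQ$ pointwise and $T\kappa_t=\nu_\HH^{-t}T$. In particular it commutes with $\sigma^\vartheta$, and its standard implementation $D^{it}$ is given by $D^{it}\Lambda_\vartheta(x)=\nu_\HH^{t/2}\Lambda_\vartheta(\kappa_t(x))$.

\begin{lemma}\label{lem:groups}
The groups $\kappa$ and $\tau$ commute, and $D^{it}\in\hh\sM'$. Each of the groups $\gamma=\kappa,\tau,\sigma$ satisfies $\ph\gamma_t=a^t\ph$ and $T\gamma_t=b^t\gamma_tT$ for some $a,b>0$. The left ideal $\gN_T\cap\gN_\ph$ is $\sigma$-weakly dense in $\sM$.
\end{lemma}

\begin{proof}
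The positive scalar factors appearing below are multiplicative and lower semicontinuous in $t$, hence exponential.

By \eqref{eq:alpha} we have $\Delta\kappa_t=(\id\ot\kappa_t)\Delta$. So $\ph\kappa_t$ is left invariant, hence a multiple of $\ph$. Thus $D^{it}$ is a multiple of $\Lambda(x)\mapsto\Lambda(\kappa_t(x))$, which commutes with all $(\omega\ot\id)(W^*)$.

From $(\tau_t\ot\hh\tau_t)W=W$, $(\tau^\HH_t\ot\hh\tau_t)Z=Z$ and \eqref{eq:alpha} we get $\alpha\tau_t=(\tau_t\ot\tau^\HH_t)\alpha$. This gives the claims about $\tau$. Together with \eqref{eq:comm} it also gives
\[
(\Delta\ot\id)\alpha\sigma^\psi_t=(\sigma^\psi_t\ot\tau_{-t}\ot\tau^\HH_{-t})(\id\ot\alpha)\Delta=(\Delta\ot\id)(\sigma^\psi_t\ot\tau^\HH_{-t})\alpha .
\]
The element $z=(\delta^{-it}\ot\I)\alpha(\delta^{it})$ satisfies $(\Delta\ot\id)z=\I\ot z$. Hence $z=\I\ot\chi_t$, and the unitary $\chi_t$ is group-like by the action equation. It follows that $\alpha\sigma_t=(\sigma_t\ot\Ad(\chi_t^*)\tau^\HH_{-t})\alpha$. The automorphism $\Ad(\chi_t^*)\tau^\HH_{-t}$ respects $\Delta_\HH$, so it scales $\ph_\HH$. This proves the claim about $\sigma$.

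Consequently $\gN_T$ is stable under regularization along $\sigma$, so its $\sigma$-entire elements are dense in $\sM$. If $c$ is such an element and $x\in\gN_\ph$, then $xc\in\gN_T\cap\gN_\ph$.
\end{proof}

For $b\in\gN_T$ put $r_b=J\Lambda_T(b)J_\sQ$, and define
\[
\cB_l=\{c^*\xi\mid c\in\gN_T,\ \xi\in\LG\},\qquad\cB_r=J\cB_l=\{Jb^*J\eta\mid b\in\gN_T,\ \eta\in\LG\}.
\]

\begin{lemma}\label{lem:Theta}
The sets $\cB_l$ and $\cB_r$ are linear subspaces, and there is a linear map $\Theta\colon\cB_l+\cB_r\to\LQ$ with
\[
\Theta(c^*\xi)=\Lambda_T(c)^*\xi,\qquad\Theta(Jb^*J\eta)=r_b^*\eta .
\]
It has the following properties.
\begin{enumerate}
\item If $\zeta\in\cB_r\cap\Dom(D^{1/2})$ and $D^{1/2}\zeta\in\cB_l$, then $\Theta(D^{1/2}\zeta)=\nu_\HH^{i/4}\Theta(\zeta)$.
\item For $b\in\gN_T$, $\xi\in\LG$ and $\Xi\in\LG\ot\LG$, the vector $(\xi^*\ot\I)W(\I\ot Jb^*J)\Xi$ lies in $\cB_r$, and $\Theta$ maps it to $(\xi^*\ot\I)\Upsilon(\I\ot r_b^*)\Xi$.
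\item $\lambda(\omega)\cB_r\subset\cB_r$ and $\lambda(\omega)^*\cB_l\subset\cB_l$ for all $\omega\in L^1(\GG)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\sum c_j^*c_j$ and $\sum T(c_j^*c_j)$ are bounded and $\sum\|\xi_j\|^2<\infty$. Put $c=(\sum c_j^*c_j)^{1/2}\in\gN_T$ and write $c_j=a_jc$ with $a_j\in\sM$, $\sum a_j^*a_j\le\I$. For $\xi=\sum a_j^*\xi_j$ we get
\begin{equation}\label{eq:sums}
\sum c_j^*\xi_j=c^*\xi,\qquad\sum\Lambda_T(c_j)^*\xi_j=\Lambda_T(c)^*\xi .
\end{equation}
In particular $\cB_l$ and $\cB_r$ are subspaces.

Take a bounded net in $\gN_\vartheta\cap\gN_\vartheta^*$ converging strongly$^*$ to $\I$, and regularize it along $\sigma^\vartheta$ and $\kappa$ with a fixed Gaussian. We obtain a net $(e_j)$ such that, for all $z,z'\in\CC$, the net $(\kappa_z\sigma^\vartheta_{z'}(e_j))$ lies in the Tomita algebra of $\vartheta$, is bounded, and converges strongly$^*$ to $\I$. For $q_1,q_2$ in the Tomita algebra of $\theta$ put $w=\Lambda_\theta(q_1q_2)$ and $w_j=\Lambda_\vartheta(q_1e_jq_2)$. For $c\in\gN_T$,
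\[
cw_j=J\sigma^\vartheta_{i/2}(e_jq_2)^*J\Lambda_\vartheta(cq_1)\longrightarrow\Lambda_\vartheta(cq_1q_2)=\Lambda_T(c)w .
\]
The vectors $Jw_j=\Lambda_\vartheta(\sigma^\vartheta_{i/2}(q_1e_jq_2)^*)$ have the same form, with $J_\sQ w$ in place of $w$. Hence also $JbJw_j\to r_bw$ for $b\in\gN_T$. So both proposed formulas for $\Theta$ satisfy
\[
\scp{w}{\Theta(\zeta)}=\lim_j\scp{w_j}{\zeta}.
\]
The vectors $w$ are total, so $\Theta$ is well defined and linear. The same limit formula holds with $\kappa_{-i/2}(e_j)$ in place of $e_j$, and $D^{1/2}w_j=\nu_\HH^{-i/4}\Lambda_\vartheta(q_1\kappa_{-i/2}(e_j)q_2)$. This proves (1).

Let $(\varepsilon_j)$ be an orthonormal basis of $\LG$. Put $b_j=(\omega_{\varepsilon_j,\xi}\ot\id)\Delta(b)$ and $\xi_j=(\varepsilon_j^*\ot\I)W^*\Xi$. Then $\sum T(b_j^*b_j)=(\omega_{\xi,\xi}\ot\id)\Delta(T(b^*b))$ is bounded, and
\[
(\xi^*\ot\I)W^*(\I\ot b^*)\Xi=(\xi^*\ot\I)\Delta(b^*)W^*\Xi=\sum b_j^*\xi_j .
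\]
By \eqref{eq:sums} this vector lies in $\cB_l$. By \eqref{eq:WT} its image under $\Theta$ is $(\xi^*\ot\I)\Upsilon^*(\I\ot\Lambda_T(b)^*)\Xi$. Since $\Theta J=J_\sQ\Theta$, conjugating by $\hh J\ot J$ and $\hh J\ot J_\sQ$ gives (2). Taking simple tensors $\Xi$ in both versions gives (3).
\end{proof}

\subsection{Vectors of the induced space}

Let $U$ be a representation of $\HH$ on a Hilbert space $\sK$. Let $\cR$ be the space of operators $r\colon\LQ\to\LG$ with $rq=qr$ for all $q\in\sQ$. By \eqref{eq:LT} it contains every $r_b$. For $r\in\cR$ the operator $r^*r$ commutes with $\cP_U^*\cP_U\subset\sQ$. So there is a bounded operator $\Phi_r\colon\IndK(\sK)\to\LG\ot\sK$ with
\begin{equation}\label{eq:Phi}
\Phi_rX_*=Xr,\qquad\Phi_r^*X=X_*r^*,\qquad X\in\cP_U .
\end{equation}
For $\zeta=Jb^*J\eta\in\cB_r$ define a bounded operator $[\zeta]_U\colon\sK\to\IndK(\sK)$ by $[\zeta]_Uk=\Phi_{r_b}^*(\eta\ot k)$. Then
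\begin{equation}\label{eq:bracket}
(X_*)^*[\zeta]_Uk=\Theta\bigl(X^*(\zeta\ot k)\bigr),\qquad X\in\cP_U .
\end{equation}
Hence $[\zeta]_U$ depends only on $\zeta$, and does so linearly.

\begin{lemma}\label{lem:bracket}
Let $\zeta\in\cB_r$. Then
\begin{enumerate}
\item $[\lambda(\omega)\zeta]_U=(\omega\ot\id)(\IndK(U))[\zeta]_U$ for $\omega\in L^1(\GG)$;
\item $[\zeta]_{W^\HH}\hh J_\HH\hh\Lambda_\HH(y)=\hh\pi'(\hh J_\HH y\hh J_\HH)\zeta$ for $y\in\gN_{\hh\ph_\HH}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\zeta=Jb^*J\eta$, $\omega=\omega_{\xi,\xi'}$, $X\in\cP_U$, and put $\Xi=((\Delta\ot\id)X)^*(\xi'\ot\eta\ot k)$. Since $(\I\ot X^*)W_{12}=W((\Delta\ot\id)X)^*$, we have $X^*(\lambda(\omega)\zeta\ot k)=(\xi^*\ot\I)W(\I\ot Jb^*J)\Xi$. By Lemma \ref{lem:Theta}(2), \eqref{eq:Phi} and \eqref{eq:IndK},
\begin{align*}
(X_*)^*[\lambda(\omega)\zeta]_Uk&=(\xi^*\ot\I)\Upsilon(\I\ot r_b^*)\Xi=(\xi^*\ot\I)\Upsilon\bigl(((\Delta\ot\id)X)_*\bigr)^*(\xi'\ot[\zeta]_Uk)\\
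&=(\xi^*\ot(X_*)^*)\IndK(U)(\xi'\ot[\zeta]_Uk).
\end{align*}

(2) Let $k=\hh J_\HH\hh\Lambda_\HH(y)$, $Y\in\cY$ and $c=(\I\ot k^*)Y$. By \eqref{eq:bracket}, \eqref{eq:slice} and Proposition \ref{prop:reg}(3),
\[
\ell(Y)^*[\zeta]_{W^\HH}k=\Theta(c^*\zeta)=\Lambda_T(c)^*\zeta=\ell(Y)^*\hh\pi'(\hh J_\HH y\hh J_\HH)\zeta .\qedhere
\]
\end{proof}

The next result takes the place of the Bruhat section argument. Put
\[
\cD=\bigl\{\zeta\in\cB_r\cap\Dom(D^{1/2})\bigm|D^{1/2}\zeta\in\cB_l\bigr\}.
\]

\begin{proposition}\label{prop:L1}
For $\zeta_1\in\cD$ and $\zeta_2\in\cB_r$ there is $\mu\in L^1(\HH)$ such that
\[
[\zeta_1]_U^*[\zeta_2]_U=(\mu\ot\id)U
\]
for every representation $U$ of $\HH$ on a Hilbert space.
\end{proposition}

\begin{proof}
Write $\nu_\HH^{-i/4}D^{1/2}\zeta_1=c^*\xi$ and $\zeta_2=Jb^*J\eta$ with $b,c\in\gN_T$. Let $\Psi\colon\LG\to\LG\ot\LH$ be the operator $\Phi_{r_b}$ associated with $W^\HH$. By \eqref{eq:Phi},
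\begin{equation}\label{eq:Psi}
\Psi^*\Gamma(a)=\Lambda_T(a)r_b^*,\qquad a\in\gN_T .
\end{equation}
We will show that
\[
\mu(g)=\scp{\Psi\xi}{(\I\ot ugu^*)\Gamma(c)\eta},\qquad g\in\sN,
\]
has the required property. This functional is normal and does not involve $U$.

Fix $U$, acting on $\sK$. The unitary $z=U^*(\kappa^\HH_t\ot\id)(U)$ satisfies $(\Delta_\HH\ot\id)z=\I\ot z$. Hence $(\kappa^\HH_t\ot\id)U=U(\I\ot d^{it})$ for a continuous one-parameter unitary group $d^{it}$ on $\sK$. Let $k\in\sK$ be entire for this group, and put $k'=d^{1/2}k$. For $l\in\sK$ we have $\sigma^\HH_t(U_{l,k'})=\tau^\HH_t(U_{l,d^{-it}k'})$. By \eqref{eq:antipode} and the three lines theorem, $\|\tau^\HH_z(U_{l,h})\|\le\|l\|\|h\|$ for all $h\in\sK$ and $-\frac12\le\operatorname{Im}z\le0$. We may therefore continue analytically, and obtain $\sigma^\HH_{-i/2}(U_{l,k'})=\hh J_\HH U_{k,l}\hh J_\HH$. By \eqref{eq:tomita},
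\begin{equation}\label{eq:rightmult}
\Lambda_\HH\bigl(g(U_{l,k'})^*\bigr)=uU_{k,l}u^*\Lambda_\HH(g),\qquad g\in\gN_{\ph_\HH}.
\end{equation}

For $X\in\cP_U$ and $h\in\sK$ write $x_h=(\I\ot h^*)X\in\sM$. If $(l_i)$ is an orthonormal basis of $\sK$, then $\alpha(x_{k'})=\sum_ix_{l_i}\ot(U_{l_i,k'})^*$, with bounded and strongly convergent partial sums. Multiply these sums by $\alpha(c)$ on the left, slice the first leg and apply \eqref{eq:rightmult}. Since $\Lambda_\HH$ is closed, we get $cx_{k'}\in\gN_T$ and
\begin{equation}\label{eq:Gammacx}
\Gamma(cx_{k'})=\sum_i(\I\ot uU_{k,l_i}u^*)\Gamma(c)x_{l_i}=(\I\ot\I\ot k^*)U'_{23}(\Gamma(c)\ot\I)X .
\end{equation}

It follows from \eqref{eq:P} that $\kappa_t(x_k^*)=x^*_{d^{it}k}$. Hence $x_k^*\zeta_1\in\cB_r\cap\Dom(D^{1/2})$ and
\[
D^{1/2}x_k^*\zeta_1=x_{k'}^*D^{1/2}\zeta_1=\nu_\HH^{i/4}(cx_{k'})^*\xi\in\cB_l .
\]
By \eqref{eq:bracket} and Lemma \ref{lem:Theta}(1) we get $(X_*)^*[\zeta_1]_Uk=\Lambda_T(cx_{k'})^*\xi$. Also $(X_*)^*[\zeta_2]_Ul=r_b^*X^*(\eta\ot l)$. Thus \eqref{eq:Psi} and \eqref{eq:Gammacx} give
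\begin{align*}
\scp{(X_*)^*[\zeta_1]_Uk}{(X_*)^*[\zeta_2]_Ul}&=\scp{\Psi\xi}{\Gamma(cx_{k'})X^*(\eta\ot l)}\\
&=\scp{\Psi\xi\ot k}{U'_{23}(\Gamma(c)\ot\I)XX^*(\eta\ot l)}.
\end{align*}
Summing over the family \eqref{eq:frame} yields $\scp{[\zeta_1]_Uk}{[\zeta_2]_Ul}=\mu(U_{k,l})$. The entire vectors $k$ are dense, so the proof is complete.
\end{proof}

\subsection{Induction in the sense of Rieffel}

Write $\zeta_\omega=\hh\Lambda(\lambda(\omega))$ whenever $\lambda(\omega)\in\gN_{\hh\ph}$, and put
\[
\cN=\bigl\{\omega\in L^1_\sharp(\GG)\bigm|\lambda(\omega)\in\gN_{\hh\ph},\ \zeta_\omega\in\cD\bigr\},\qquad\cA=\operatorname{span}\bigl\{\omega_1^\sharp*\omega_2\bigm|\omega_1,\omega_2\in\cN\bigr\}.
\]
For classical groups $D=\I$ and $\cN\supset\mathrm{C}_c(G)$.

To produce elements of $\cN$ in general, let $\gN_0$ be the set of elements obtained from $\gN_T\cap\gN_\ph$ by regularization along both $\kappa$ and $\tau$. By Lemma \ref{lem:groups}, $\gN_0$ is $\sigma$-weakly dense in $\sM$ and $\Lambda(\gN_0)$ is dense in $\LG$. Each $b\in\gN_0$ is entire for both groups, all $\kappa_z(b)$ lie in $\gN_T$, and $\Lambda(b)$ is entire for $P^{it}$. The groups $D^{it}$ and $P^{it}$ commute, so the vectors $\eta$ entire for both are dense. For such $\eta$ and $b,c\in\gN_0$ we claim that
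\begin{equation}\label{eq:examples}
\omega=\omega_{J\Lambda(b),c^*\eta}\in\cN,\qquad\zeta_\omega=Jb^*Jc^*\eta .
\end{equation}
Indeed, both vectors defining $\omega$ are entire for $P^{it}$, so $\omega\in L^1_\sharp(\GG)$. The formula for $\zeta_\omega$ is \eqref{eq:dualGNS}, and it shows that $\zeta_\omega\in\cB_r$. Finally $Jb^*J\eta$ is entire for $D^{it}$, so $D^{1/2}\zeta_\omega=\kappa_{i/2}(c)^*D^{1/2}Jb^*J\eta\in\cB_l$.

\begin{theorem}\label{thm:E}
Let $\HH$ be a closed quantum subgroup of a locally compact quantum group $\GG$.
\begin{enumerate}
\item $\cN$ is a left ideal of $L^1_\sharp(\GG)$ which is dense in $L^1(\GG)$. Thus $\cA$ is a $*$-algebra and $\lambda^\uu(\cA)$ is dense in $\Cu(\hh\GG)$.
\item $E$ is defined on $\cA$, maps it into $L^1_\sharp(\HH)$ and preserves the involution. For $\omega_1,\omega_2\in\cN$ and every representation $U$ of $\HH$ on a Hilbert space,
\begin{equation}\label{eq:main}
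\bigl(E(\omega_1^\sharp*\omega_2)\ot\id\bigr)U=[\zeta_{\omega_1}]_U^*[\zeta_{\omega_2}]_U .
\end{equation}
\item For $\omega_1,\dots,\omega_n\in\cN$ the matrix $\bigl(\lambda^\uu_\HH E(\omega_i^\sharp*\omega_j)\bigr)_{i,j}$ is positive in $M_n(\Cu(\hh\HH))$. For every $\omega\in L^1_\sharp(\GG)$,
\[
\bigl(\lambda^\uu_\HH E(\omega_i^\sharp*\omega^\sharp*\omega*\omega_j)\bigr)_{i,j}\le\|\lambda^\uu(\omega)\|^2\bigl(\lambda^\uu_\HH E(\omega_i^\sharp*\omega_j)\bigr)_{i,j}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For $\omega\in L^1_\sharp(\GG)$ the operator $\lambda(\omega)=\lambda(\omega^\sharp)^*$ preserves $\cB_r$ and $\cB_l$ by Lemma \ref{lem:Theta}(3). It commutes with $D^{it}$ by Lemma \ref{lem:groups}. So it preserves $\cD$, and $\cN$ is a left ideal. The functionals \eqref{eq:examples} are total in $L^1(\GG)$.

(2) Put $\zeta_i=\zeta_{\omega_i}$ and let $\mu$ be given by Proposition \ref{prop:L1}. The symbol of $\lambda(\omega_1^\sharp*\omega_2)$ is $\omega_{\zeta_1,\zeta_2}$. For $a,b\in\gN_{\hh\ph_\HH}$, Lemma \ref{lem:bracket}(2) gives
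\begin{align*}
\omega_{\zeta_1,\zeta_2}\bigl(\hh\pi'(\hh J_\HH a^*b\hh J_\HH)\bigr)&=\scp{[\zeta_1]_{W^\HH}\hh J_\HH\hh\Lambda_\HH(a)}{[\zeta_2]_{W^\HH}\hh J_\HH\hh\Lambda_\HH(b)}\\
&=\scp{\hh J_\HH\hh\Lambda_\HH(a)}{\lambda_\HH(\mu)\hh J_\HH\hh\Lambda_\HH(b)}.
\end{align*}
Hence $E(\omega_1^\sharp*\omega_2)=\mu$, and \eqref{eq:main} holds. Exchanging $\omega_1$ and $\omega_2$ in \eqref{eq:main} for $U=W^\HH$ shows that $\mu\in L^1_\sharp(\HH)$ and $\mu^\sharp=E(\omega_2^\sharp*\omega_1)$.

(3) Apply \eqref{eq:main} and Lemma \ref{lem:bracket}(1), with $U$ corresponding to a faithful representation of $\Cu(\hh\HH)$.
\end{proof}

\begin{definition}
Let $U$ be a representation of $\HH$ on a Hilbert $B$-module $\cE$. We let $\IndR(\cE)$ be the separated completion of $\cN\odot\cE$ for the $B$-valued form
\[
\scp{\omega_1\ot e_1}{\omega_2\ot e_2}=\scp{e_1}{\bigl(E(\omega_1^\sharp*\omega_2)\ot\id\bigr)(U)e_2}.
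\]
\end{definition}

By Theorem \ref{thm:E}(3) this form is positive, and left convolution extends to a $*$-homomorphism $\Cu(\hh\GG)\to\cL(\IndR(\cE))$. Theorem \ref{thm:RV} will show that this homomorphism is nondegenerate, so that it defines a representation $\IndR(U)$ of $\GG$. Nondegeneracy also shows that $\cA\odot\cE$ has the same completion.

Suppose that $\HH$ is open, with support projection $\I_\HH$ (\cite{KKS}). Under the identification $\LH=\I_\HH\LG$ we have $\hh\Lambda_\HH=\hh\Lambda\circ\hh\pi$, $\hh J_\HH=\hh J|_{\LH}$ and $\I_\HH\lambda(\omega)\I_\HH=\lambda_\HH(\I_\HH\cdot\omega)$. Definition \ref{def:E} then gives $E(\omega)=\I_\HH\cdot\omega$ on $\cA$. So $E$ is a restriction of the conditional expectation of \cite[Proposition 3.3]{KKSS}. As $\lambda^\uu(\cN)$ is dense, $\IndR$ coincides with the Rieffel induction used there.

\section{Equivalence of induction processes}\label{sec:equiv}

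We can now prove the main results. The first uses only Sections \ref{sec:impl} and \ref{sec:reg}. The second combines the first with Theorem \ref{thm:E}.

\subsection{Equivalence of $\IndK$ and $\IndV$}

We will construct operators satisfying (V1)--(V4) on Kustermans's space. The tensor product in Vaes's construction is a Connes fusion over $\hh\sN$. It can therefore be generated by operators indexed by $\cT$ instead of $\cI$, and these are easier to find.

\begin{lemma}\label{lem:L}
Let $U$ be a representation of $\HH$ on a Hilbert space $\sK$. There are operators $L_m\colon\LG\ot\sK\to\LG\ot\IndK(\sK)$, linear in $m\in\cT$, such that
\begin{itemize}
\item[(L1)] $L_m^*L_n=\pi_U(m^*n)$, and the ranges of the $L_m$ are total;
\item[(L2)] $L_{ym}=(y\ot\I)L_m$ for $y\in\hh\sM'$;
\item[(L3)] $\hh V_{13}^*(L_m\ot\I)=(L\ot\id)\bigl(\hh V^*(m\ot\I)\hh Z\bigr)\hh V_{13}^*$;
\item[(L4)] $W_{12}\IndK(U)_{13}(\I\ot L_m)=(\I\ot L_m)W_{12}$, and $(\I\ot\rho(q))L_m=L_m(q\ot\I)$ for $q\in\sQ$.
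\end{itemize}
\end{lemma}

\begin{proof}
For $m\in\cT$ and $Y\in\cY$, the first leg of $W(\I\ot m)Y$ is fixed by $\alpha$, by \eqref{eq:alpha}. So this operator lies in $\sQ\vt\B(\CC,\LG)$, and we let it act on $\LQ$. Define $C_m\colon\LG\to\LQ\ot\LG$ by
\[
C_m\ell(Y)=W(\I\ot m)Y .
\]
By Proposition \ref{prop:reg}(3) we have $Y^*(\I\ot m^*n)Y'=\ell(Y)^*\hh\pi'(m^*n)\ell(Y')$. Hence $C_m$ is well defined and bounded, and $C_m^*C_n=\hh\pi'(m^*n)$. If $\sum m_jm_j^*=\I$ and $Y_j=(\I\ot m_j^*)W^*(\I\ot\xi)$, then $\sum C_{m_j}\ell(Y_j)w=w\ot\xi$. So the ranges of the $C_m$ are total. For $y\in\hh\sM'$ and $q\in\sQ$, the definition and Proposition \ref{prop:reg}(1) give
\begin{equation}\label{eq:C1}
C_{ym}=(\I\ot y)C_m,\qquad C_mJqJ=(J_\sQ qJ_\sQ\ot\I)C_m .
\end{equation}

Since $\hh\pi$ intertwines the coproducts, $\mathbf m=W^*(m\ot\I)Z$ belongs to $\cT\vt\hh\sM$. By Proposition \ref{prop:reg}(1) and \eqref{eq:alpha}, $W^*(\ell(Y)\ot\I)=(\ell\ot\id)(Z_{23}^*W_{13}^*Y_{12})$. The pentagon equation then gives
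\[
(C\ot\id)(\mathbf m)W^*(\ell(Y)\ot\I)=W_{12}\mathbf m_{23}Z_{23}^*W_{13}^*Y_{12}=W_{12}W_{23}^*W_{13}^*m_2Y_{12}=W_{23}^*W_{12}m_2Y_{12}.
\]
Next, by Proposition \ref{prop:reg}(2), and since $\Upsilon$ implements $\Delta$ on $\sQ$,
\begin{align*}
(\I\ot C_m)W^*(\I\ot\ell(Y))&=W_{23}m_3\bigl((\Delta\ot\id)Y\bigr)\Upsilon^*=W_{13}^*(\Delta\ot\id)\bigl(W(\I\ot m)Y\bigr)\Upsilon^*\\
&=W_{13}^*\Upsilon_{12}^*(\I\ot C_m\ell(Y)).
\end{align*}
We have shown that
\begin{equation}\label{eq:C2}
W_{23}^*(C_m\ot\I)=(C\ot\id)\bigl(W^*(m\ot\I)Z\bigr)W^*,\qquad\Upsilon_{12}W_{13}(\I\ot C_m)=(\I\ot C_m)W .
\end{equation}

Now note that $J\cT J_\HH=\cT$, and put
\[
L^0_m=\Sigma(J_\sQ\ot J)C_{JmJ_\HH}J\colon\LG\longrightarrow\LG\ot\LQ .
\]
Then $L_m^{0*}L^0_n=\hh\pi'(m^*n)$ and the ranges are total. From \eqref{eq:C1} we get $L^0_{ym}=(y\ot\I)L^0_m$ and $L^0_mq=(\I\ot q)L^0_m$. Conjugate the first identity in \eqref{eq:C2} using $J$ on the additional leg; this turns $W$ and $Z$ into $\hh V$ and $\hh Z$. Conjugate the second using $\hh J$ on the additional leg; this turns $W$ and $\Upsilon$ into their adjoints. After the flip we obtain
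\[
\hh V_{13}^*(L^0_m\ot\I)=(L^0\ot\id)\bigl(\hh V^*(m\ot\I)\hh Z\bigr)\hh V^*,\qquad\Upsilon_{13}^*W_{12}^*(\I\ot L^0_m)=(\I\ot L^0_m)W^*.
\]
This proves the lemma for the trivial representation.

For general $U$ define
\begin{equation}\label{eq:L}
L_mX=(\I\ot X_*)L^0_m,\qquad X\in\cP_U .
\end{equation}
We have $L_m^{0*}(\I\ot X^*X')L_n^0=\hh\pi'(m^*n)X^*X'=X^*\pi_U(m^*n)X'$. By Lemma \ref{lem:full}, $L_m$ is therefore a well defined bounded operator on all of $\LG\ot\sK$, and (L1) holds. Conditions (L2), (L3) and the second part of (L4) follow from their versions for $L^0$ upon multiplying by $X$ on the right. For (L3) one uses that the first leg of $\hh V$ commutes with $X$. Finally, by \eqref{eq:L} and \eqref{eq:IndK},
\begin{align*}
(\I\ot L_m)W_{12}^*(\I\ot X)&=(\I\ot L_m)\bigl((\Delta\ot\id)X\bigr)W^*=\bigl(((\Delta\ot\id)X)_*\bigr)_{13}(\I\ot L^0_m)W^*\\
&=\bigl(((\Delta\ot\id)X)_*\bigr)_{13}\Upsilon_{13}^*W_{12}^*(\I\ot L^0_m)=\IndK(U)_{13}^*W_{12}^*(\I\ot L_mX).
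\end{align*}
This is the first part of (L4).
\end{proof}

\begin{theorem}\label{thm:KV}
Let $\HH$ be a closed quantum subgroup of a locally compact quantum group $\GG$, and let $U$ be a representation of $\HH$ on a Hilbert space $\sK$. There is a canonical unitary $\IndV(\sK)\to\IndK(\sK)$ which intertwines $\IndV(U)$ with $\IndK(U)$, and also the two representations of $L^\infty(\GG/\HH)$.
\end{theorem}

\begin{proof}
Choose partial isometries $m_j\in\cT$ with $\sum m_jm_j^*=\I$. By (L1) the $L_{m_j}$ are contractions with orthogonal ranges. So for $v\in\cI$ the sum
\[
\iota_v=\sum_jL_{m_j}(v\ot\I)U^*(m_j^*\ot\I)
\]
converges strongly. By (L1) and \eqref{eq:piU}, for all $m\in\cT$,
\begin{equation}\label{eq:iota}
L_m^*\iota_v=(v\ot\I)U^*(m^*\ot\I),\qquad\iota_v(m\ot\I)=L_m(v\ot\I)U^* .
\end{equation}
The second formula is checked by applying $L_n^*$ to both sides. The first shows that $\iota_v$ does not depend on the choice of $(m_j)$. It suffices to verify (V1)--(V4) with $\wt U=\IndK(U)$.

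From $U_{23}W^\HH_{12}U_{23}^*=W^\HH_{12}U_{13}$ we get $(m\ot\I)U(y\ot\I)U^*=\pi_l(y)(m\ot\I)$ for $y\in\hh\sN$. Hence
\[
\iota_v^*\iota_{v'}=\sum_j(m_j\ot\I)U(v^*v'\ot\I)U^*(m_j^*\ot\I)=\pi_l(v^*v').
\]
The ranges of the $\iota_v$ are total by (L1) and the second formula in \eqref{eq:iota}. This proves (V1).

The remaining identities may be checked after multiplying by $L_m^*$ on the left. For $y\in\hh\sM'$, (L2) gives
\[
L_m^*(y\ot\I)\iota_v=L_{y^*m}^*\iota_v=(v\ot\I)U^*(m^*y\ot\I)=L_m^*\iota_v(y\ot\I),
\]
which is (V2). The first leg of $\hh Z$ lies in $\sN'$, so $\hh Z_{13}$ commutes with $U_{12}$. The adjoint of (L3) and \eqref{eq:iota} therefore give
\begin{align*}
(L_m^*\ot\I)\hh V_{13}(\iota_v\ot\I)&=\hh V_{13}v_1U_{12}^*\hh Z_{13}^*m_1^*\hh V_{13}=\bigl(\hh V(v\ot\I)\hh Z^*\bigr)_{13}U_{12}^*m_1^*\hh V_{13}\\
&=(L_m^*\ot\I)(\iota\ot\id)\bigl(\hh V(v\ot\I)\hh Z^*\bigr)\hh V_{13},
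\end{align*}
which is (V3). By (L4),
\[
(\I\ot L_m^*)W_{12}\IndK(U)_{13}(\I\ot\iota_v)=W_{12}v_2U_{23}^*m_2^*=(\I\ot L_m^*)(\id\ot\iota)\bigl(W(\I\ot v)\bigr),
\]
and similarly $L_m^*(\I\ot\rho(q))\iota_v=(qv\ot\I)U^*(m^*\ot\I)=L_m^*\iota_{qv}$. This is (V4).
\end{proof}

In particular, the representation induced in the sense of Vaes from the trivial representation of $\HH$ is the canonical implementation $\Upsilon$.

\subsection{Equivalence of $\IndR$ and $\IndV$}

Theorems \ref{thm:E} and \ref{thm:KV} realize both induced modules as spaces of operators into Kustermans's Hilbert space. It remains to see that these spaces coincide.

\begin{theorem}\label{thm:RV}
Let $\HH$ be a closed quantum subgroup of a locally compact quantum group $\GG$, and let $U$ be a representation of $\HH$ on a Hilbert $B$-module $\cE$. There is a unitary $\IndR(\cE)\to\IndV(\cE)$ intertwining the actions of $\Cu(\hh\GG)$. Thus $\IndR(U)$ and $\IndV(U)$ are unitarily equivalent. If $\cE$ is a Hilbert space, both are unitarily equivalent to $\IndK(U)$.
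\end{theorem}

\begin{proof}
Let $\sK=\cE\ot_B\sK_0$ be as in Subsection \ref{ssec:vaes}, and keep the symbol $U$ for the representation on $\sK$. Using Theorem \ref{thm:KV} we regard $\cE$ and $\IndV(\cE)$ as norm closed subspaces of $\B(\sK_0,\sK)$ and $\B(\sK_0,\IndK(\sK))$, with scalar product $(x,y)\mapsto x^*y$.

For a subset $\cR_0\subset\cR$ let $\mathcal X(\cR_0)$ be the norm closed span of the operators $\Phi_r^*(\eta\ot e)$ with $r\in\cR_0$, $\eta\in\LG$ and $e\in\cE$. We claim that $\mathcal X(\cR_0)$ is the same space $\mathcal X$ for all $\cR_0$ whose elements have no common kernel. Indeed, by Lemma \ref{lem:full} the elements $X(\eta\ot e)$, with $X$ of the form \eqref{eq:X}, are total in $\LG\ot\cE$. By \eqref{eq:Phi},
\[
\Phi_r^*X(\eta\ot e)=X_*(r^*\eta\ot e).
\]
The vectors $r^*\eta$ are total in $\LQ$. So $\mathcal X(\cR_0)$ is the closed span of all $X_*(w\ot e)$ with such $X$, $w\in\LQ$ and $e\in\cE$, and this does not involve $\cR_0$.

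The module $\IndV(\cE)$ is the closed span of the sets $(\xi^*\ot\I)\iota_v(\LG\ot\cE)$. By the second formula in \eqref{eq:iota} it is also the closed span of the sets $(\xi^*\ot\I)L_m(\LG\ot\cE)$. By \eqref{eq:L} and \eqref{eq:Phi} we have $(\xi^*\ot\I)L_m=\Phi_r^*$ with $r=L_m^{0*}(\xi\ot\I)\in\cR$. These operators $r$ have no common kernel, because the ranges of the $L^0_m$ are total. Hence $\IndV(\cE)=\mathcal X$.

By \eqref{eq:main} the map $\omega\ot e\mapsto[\zeta_\omega]_Ue$ is $B$-linear and preserves scalar products. It extends to an isometry of $\IndR(\cE)$ onto a closed subspace of $\mathcal X(\cR)=\mathcal X$. By \eqref{eq:examples} this subspace contains $\mathcal X(\{r_b\mid b\in\gN_0\})$. The common kernel of the $\Lambda_T(b)$, $b\in\gN_0$, is the range of a projection $p\in\sQ$ with $T(pb^*bp)=0$ for all these $b$. Since $T$ is faithful and $\gN_0$ is dense, $p=0$. So the $r_b$ have no common kernel, and the isometry maps onto $\mathcal X=\IndV(\cE)$. It intertwines the actions of $\Cu(\hh\GG)$ by Lemma \ref{lem:bracket}(1) and Theorem \ref{thm:KV}.
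\end{proof}

Applying $\IndR$ to $\Cu(\hh\HH)$, viewed as a module over itself, we obtain a $\Cu(\hh\GG)$-$\Cu(\hh\HH)$-correspondence. By definition, $\IndR(\cE)$ is the interior tensor product of this correspondence with $\cE$. By Theorem \ref{thm:RV} the same correspondence implements all three induction procedures. In particular, preservation of weak containment, proved for $\IndV$ in \cite[Theorem A.1]{KKSS}, holds for Kustermans's induction from every closed quantum subgroup.

\begin{thebibliography}{99}

\bibitem{AC} L.~Accardi and C.~Cecchini, Conditional expectations in von Neumann algebras and a theorem of Takesaki, \emph{J. Funct. Anal.} 45 (1982), 245--273.

\bibitem{BCV} M.~Brannan, A.~Chirvasitu and A.~Viselter, Actions, quotients and lattices of locally compact quantum groups, \emph{Doc. Math.} 25 (2020), 2553--2582.

\bibitem{DKSS} M.~Daws, P.~Kasprzak, A.~Skalski and P.~M.~So{\l}tan, Closed quantum subgroups of locally compact quantum groups, \emph{Adv. Math.} 231 (2012), 3473--3501.

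\bibitem{DC} K.~De Commer, Galois objects and cocycle twisting for locally compact quantum groups, \emph{J. Operator Theory} 66 (2011), 59--106.

\bibitem{EN} M.~Enock and R.~Nest, Irreducible inclusions of factors, multiplicative unitaries, and Kac algebras, \emph{J. Funct. Anal.} 137 (1996), 466--543.

\bibitem{Haa} U.~Haagerup, Operator valued weights in von Neumann algebras I, II, \emph{J. Funct. Anal.} 32 (1979), 175--206, and 33 (1979), 339--361.

\bibitem{KKS} M.~Kalantar, P.~Kasprzak and A.~Skalski, Open quantum subgroups of locally compact quantum groups, \emph{Adv. Math.} 303 (2016), 322--359.

\bibitem{KKSS} M.~Kalantar, P.~Kasprzak, A.~Skalski and P.~M.~So{\l}tan, Induction for locally compact quantum groups revisited, arXiv:1701.00344.

\bibitem{KKhS} P.~Kasprzak, F.~Khosravi and P.~M.~So{\l}tan, Integrable actions and quantum subgroups, arXiv:1603.06084.

\bibitem{Kra} J.~Krajczok, Actions of quantum groups: the standard implementation and relatively invariant weights, arXiv:2611.21776.

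\bibitem{Kus} J.~Kustermans, Induced corepresentations of locally compact quantum groups, \emph{J. Funct. Anal.} 194 (2002), 410--459.

\bibitem{KV1} J.~Kustermans and S.~Vaes, Locally compact quantum groups, \emph{Ann. Sci. \'Ecole Norm. Sup.} 33 (2000), 837--934.

\bibitem{KV2} J.~Kustermans and S.~Vaes, Locally compact quantum groups in the von Neumann algebraic setting, \emph{Math. Scand.} 92 (2003), 68--92.

\bibitem{Rieffel} M.~A.~Rieffel, Induced representations of $\mathrm{C}^*$-algebras, \emph{Adv. Math.} 13 (1974), 176--257.

\bibitem{Rivet} D.~Rivet, Explicit Rieffel induction module for quantum groups, \emph{J. Noncommut. Geom.} 16 (2022), 455--488.

\bibitem{Terp} M.~Terp, Interpolation spaces between a von Neumann algebra and its predual, \emph{J. Operator Theory} 8 (1982), 327--360.

\bibitem{Vimp} S.~Vaes, The unitary implementation of a locally compact quantum group action, \emph{J. Funct. Anal.} 180 (2001), 426--480.

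\bibitem{Vind} S.~Vaes, A new approach to induction and imprimitivity results, \emph{J. Funct. Anal.} 229 (2005), 317--374.

\end{thebibliography}

\end{document}
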